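\documentclass[prd,aps,eqsecnum,nofootinbib,12pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}

\title{A Solvable Quantum de Sitter Universe in Four Dimensions,
its Planck Scale Duality and its Exact Inflationary Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanchez has proposed that de Sitter space is symmetric under inversion of its
radius through the Planck length, and has obtained quantum inflationary spectra
by substituting an invariant Hubble rate into the semiclassical formulae. We
derive this duality from an action and calculate a spectrum to all orders in
$GH^2$. The theory is the four-dimensional quantum gravity of the conformal
factor, with its anomaly, Einstein and cosmological terms, supplemented by one
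pair of scalar ghosts. On the contour which defines the de Sitter wave function
its bosonic action is a perfect square, and its propagator at any spatial
momentum is a correlator of two-dimensional Liouville theory with coupling
$b=H/h_*$, $h_*=\sqrt{3\pi/2}\,m_P$. From the known solution of that theory we
find: (i) The quantum radius is $L_H+l_*^2/L_H$, with $l_*=1/h_*$, and the
moments of the scale factor are invariant under $H\to h_*^2/H$. (ii) The spectrum
of a massless scalar, read from the wave function, is exactly scale invariant and
equals $(H/2\pi)^2/(1+\frac{13}{6}b^2+b^4)$. It contains a factor which the
substitution rule misses, and which we confirm at one loop directly in four
dimensions. (iii) The spectrum is also obtained exactly for a universe with a
phase before inflation. (iv) A super-Planckian bare coupling produces the
self-dual Planck state, whatever its value.
\end{abstract}

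\maketitle
\tableofcontents

\section{Introduction and Results}

Both inflation and the present acceleration place the Universe close to de Sitter
space. The strength of quantum gravity there is set by the number $GH^2$, and the
simplest observable is the spectrum $(H/2\pi)^2$ of a massless scalar field. Three
lines of work bear on what happens to this spectrum when $GH^2$ is not small.

\medskip

{\bf (i)} Sanchez \cite{Sanchez} associates with the classical radius $L_H=1/H$ a
quantum dual $L_Q=l_P^2/L_H$ and a total radius $L_{QH}=L_H+L_Q$. Quantum spectra
are obtained by replacing $H$ with $H_{QH}=1/L_{QH}$, which multiplies the de
Sitter power by $[1+(l_PH)^2]^{-2}$. The range $l_PH>1$ is interpreted as a phase
before inflation. The framework was later extended to discrete levels and black
holes \cite{SanchezLater}. The sum rule and the replacement are not obtained there
from an action.

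\medskip

{\bf (ii)} Graviton loops on de Sitter space have been calculated at low orders
\cite{Loops}, and leading logarithms have been resummed \cite{Woodard}. These
methods require $GH^2\ll1$.

\medskip

{\bf (iii)} Antoniadis and Mottola \cite{AM} quantized the conformal factor of the
four-dimensional metric, using the Einstein action and the action induced by the
trace anomaly \cite{Riegert}. They found its scaling exponent and its fixed point
exactly, but not its interacting correlation functions. The four-dimensional
Liouville theory of Ref.~\cite{LevyOz} has no Einstein term.

\medskip

{\bf In this paper} we show that the theory of the conformal factor becomes
solvable, with its Einstein and cosmological terms, when one pair of scalar ghosts
is added. We use natural units, $G=l_P^2=m_P^{-2}$, and the notation
\be\label{defs}
b=\frac{H}{h_*},\qquad h_*=\frac1{l_*}=\sqrt{\frac{3\pi}{2}}\;m_P,\qquad
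q=b+\frac1b,\qquad c=1+6q^2 .
\ee

{\bf The main results of this paper: 1. The duality.} For $H<h_*$ the radius of
the quantum de Sitter space is
\be
L_{QH}=q\,l_*=L_H+\frac{l_*^2}{L_H}.
\ee
The moments of the scale factor and the full scalar propagator are analytic in
$H$, and are invariant under $H\to h_*^2/H$. Thus the relations of
Ref.~\cite{Sanchez} follow from a path integral, which also fixes the crossing
scale.

\medskip

{\bf 2. Results for inflation.} With all loops of the conformal factor included,
the spectrum of a massless scalar is
\be\label{main}
\boxed{\;{\cal P}=\Big(1-\frac1c\Big)\Big(\frac{H_{QH}}{2\pi}\Big)^2
=\frac{(H/2\pi)^2}{1+\frac{13}{6}(H/h_*)^2+(H/h_*)^4}
=\frac{9\,m_P^2}{4\pi c}\;}
\ee
There is no tilt and no secular growth. The replacement $H\to H_{QH}$ accounts for
everything except the factor $1-1/c$. We know of no earlier all-orders result for
this amplitude in a four-dimensional theory with a fluctuating metric and an
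Einstein term.

\medskip

{\bf 3. Results for the phase before inflation.} The theory also has states with
mean scale factor proportional to $\sinh(H_{QH}t)$, which are not de Sitter
invariant. Their exact spectrum is Eq.~(\ref{main}) multiplied by
$k^2\tanh(\pi k/k_0)/(k^2+k_0^2)$, where $k_0$ marks the onset of inflation.

\medskip

{\bf 4. The super-Planckian regime.} Analytic continuation to $H>h_*$ gives a copy
of the range $H<h_*$. If instead the bare coupling is taken above $h_*$, the
interacting continuum limit is that of $H=h_*$. In both cases $L_{QH}\geq2l_*$.

\medskip

{\bf Earlier work used here.} We rely on the Nicolai map \cite{Nicolai}, on
Parisi-Sourlas reduction \cite{PS} in the form proved by Albeverio, De Vecchi and
Gubinelli \cite{ADG}, and on the solution of Liouville theory on the pseudosphere
by A.~and Al.~Zamolodchikov \cite{ZZ}. A massive four-dimensional stochastic
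equation with exponential interaction is treated in Ref.~\cite{ADG2}, and lifts of
solvable two-dimensional models to four dimensions in Ref.~\cite{Trevisani}. An
infrared reduction of gravity to Liouville theory, caused by disorder, was argued
for in Ref.~\cite{PBL}; see also Ref.~\cite{KM}. The two-dimensional coefficient
behind the factor $1-1/c$ appears in Ref.~\cite{BT}. What we add is the exact
equivalence with the action of Ref.~\cite{AM} plus ghosts, the resulting
four-dimensional propagator, and the cosmological results above.

\medskip

{\bf Scope.} Only conformally flat metrics are integrated over, so graviton loops
are absent. The ghost pair is a choice of model, and we make no claim of
unitarity. The formulae quoted from Ref.~\cite{ZZ} are conformal bootstrap
results, and what we deduce from them has the same standing.

\medskip

{\bf This paper is organized as follows.} Section II defines the theory and
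Section III reduces it to two dimensions. Section IV derives the duality. Section
V gives the exact propagator and checks it in four dimensions. Section VI obtains
the spectra. Section VII treats the three de Sitter regimes, Section VIII gives
numbers, and Section IX concludes.

\section{The de Sitter Conformal Factor and its Action}

For Euclidean metrics $g_{\mu\nu}=\Omega^2\delta_{\mu\nu}$ we take
\be\label{action}
I=\kappa\int(\nabla^2\ln\Omega)^2-\frac1{16\pi G}\int\sqrt g\,(R-2\Lambda_0)
+\int\sqrt g\;\bar\theta\,{\cal D}\,\theta ,\qquad
{\cal D}=-\Box+\frac R6-2H^2 ,
\ee
where $\nabla^2$ is the flat Laplacian. The first two terms are the action of
Ref.~\cite{AM} at its fixed point with no $R^2$ term. We treat the anomaly
coefficient $\kappa>0$ as a free coupling and use the flat measure for
$\ln\Omega$. The scalars $\theta,\bar\theta$ anticommute. The parameters are
\be\label{couplings}
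H^2=\frac{3}{32\pi G\kappa},\qquad \Lambda_0=\frac34H^2 .
\ee
The first relation defines $H$. The second is explained below.

On de Sitter space of rate $H$ one has $R=12H^2$, so ${\cal D}=-\Box$ there. The
field whose spectrum we calculate is a real scalar $\chi$ with action
$\frac12\int\sqrt g\,\chi{\cal D}\chi$. On the classical background it is massless
and minimally coupled, and it obeys the equation of a tensor mode. We omit closed
$\chi$ loops. This is exact if two copies of $\chi$ are introduced together with a
further ghost pair, since their determinants cancel.

\medskip

{\bf The contour.} In flat slicing $ds^2=(-d\eta^2+d{\bm x}^2)/(H\eta)^2$. The
Bunch-Davies wave function is calculated along $\eta=iz$, $z>0$ \cite{Maldacena},
where $\Omega^2=-1/(Hz)^2$. We therefore integrate over
\be
\Omega^2=-e^{2\sigma},\qquad \sigma\ \mbox{real}.
\ee
This is also the rotation $\Omega\to i\Omega$ of Gibbons, Hawking and Perry
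\cite{GHP}. It shifts $\ln\Omega$ by a constant and leaves the anomaly term
unchanged.

\medskip

{\bf The action is a square.} Up to a boundary term,
$\int\sqrt g R=6\int(\nabla\Omega)^2=3\int e^{2\sigma}\nabla^2\sigma$.
Eq.~(\ref{couplings}) gives $3/(16\pi G)=2\kappa H^2$ and
$\Lambda_0/(8\pi G)=\kappa H^4$. With $\vartheta=\Omega\theta$ and
$\bar\vartheta=\Omega\bar\theta$, Eq.~(\ref{action}) becomes
\be\label{square}
I=\kappa\int E^2+\int\bar\vartheta\,E'\,\vartheta,\qquad
E=-\nabla^2\sigma+H^2e^{2\sigma},\qquad E'=-\nabla^2+2H^2e^{2\sigma}.
\ee
We fix the boundary terms by adopting this form. The ghost operator $E'$ is the
functional derivative of $E$. The field $\psi=\Omega\chi$ has action
$\frac12\int\psi E'\psi$, so that
\be\label{prop}
\vev{\psi\,\psi}=\vev{E'^{-1}} .
\ee
De Sitter space, $e^\sigma=1/(Hz)$, solves $E=0$ and is therefore an absolute
minimum of the bosonic action.

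\medskip

{\bf The value of $\Lambda_0$.} Let $\lambda=\Lambda_0/8\pi G$ be free for a
moment, and let $\ell=\int d^4p/(2\pi)^4p^4$. At one loop the Einstein term is
multiplied by $1+2\vev{\sigma^2}=1+\ell/\kappa$. About $\sigma=0$ the fluctuation
operators are $2\kappa p^4+8\kappa H^2p^2+16\lambda$ for $\sigma$ and $p^2+2H^2$
for the ghosts. Their determinants give the logarithmic divergence
\be
\delta\lambda=\Big(\frac{4\lambda}{\kappa}-4H^4+2H^4\Big)\,\ell .
\ee
A constant shift of $\sigma$ absorbs both divergences only if
$\delta\lambda=2\lambda\ell/\kappa$, that is, if $\lambda=\kappa H^4$. Hence
$\Lambda_0=3H^2/4$ is the fixed point condition of Ref.~\cite{AM} for our field
content.

Finally we put $\sigma=b\phi$ with $b^2=1/(16\pi^2\kappa)=2GH^2/(3\pi)$. This is
the $b$ of Eq.~(\ref{defs}). With $\mu=H^2/(4\pi b^2)$,
\be
\kappa E^2=\frac1{16\pi^2}\big(-\nabla^2\phi+4\pi b\mu\,e^{2b\phi}\big)^2 .
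\ee

\section{From Four Dimensions to Two}

Write the coordinates as $(z,x,y)$ with $y\in\mathbb R^2$. We put a square lattice
of spacing $\epsilon$ on a bounded domain $D$ of the $(z,x)$ plane. On $\partial D$
we set $\phi$ equal to a constant $\phi_B$ and the other fields to zero.

\medskip

{\bf Change of variables.} Let $y$ also run over a finite lattice. The map
$\phi\mapsto-\nabla^2\phi+4\pi b\mu e^{2b\phi}$ is the gradient of a strongly
convex function, so it is a diffeomorphism of the whole field space. Its Jacobian
is $\det E'>0$, which is the ghost integral. In the new variable the path integral
is Gaussian. Therefore $\phi$ is distributed as the unique solution of
\be\label{spde}
-\nabla^2\phi+4\pi b\mu\,e^{2b\phi}=\sqrt8\,\pi\,\xi ,
\ee
where $\xi$ is unit white noise. There are no Gribov copies, for any $b$. We
define the theory with continuous $y$ by this equation.

\medskip

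{\bf Reduction.} We use the following theorem \cite{ADG}. {\it Let $M>0$, and let
$V$ be a positive, smooth, convex function on $\mathbb R^n$ which, with its first
two derivatives, grows at most exponentially. Then
$(M^2-\nabla_y^2)f+\partial V(f)=\xi$ has a unique solution on $\mathbb R^2$ in an
exponentially weighted space, and at each $y$ the vector $f(y)$ has density
proportional to $\exp[-4\pi(M^2|f|^2/2+V(f))]$.}

Add a source $j(z,x)$, independent of $y$, to the right side of
Eq.~(\ref{spde}), and let
\be\label{SL}
S_j=\epsilon^2\sum_D\Big[\frac{(\partial_z\phi)^2+(\partial_x\phi)^2}{4\pi}
+\mu\,e^{2b\phi}-\frac{j\phi}{2\pi}\Big].
\ee
For the vector $f=\epsilon\phi/(\sqrt8\pi)$, indexed by the sites of $D$, the
equation reads $-\nabla_y^2f+\partial_f(S_j/4\pi)=\epsilon\xi$, and the components
of $\epsilon\xi$ are unit white noises on $\mathbb R^2$. Take $M^2$ below the
lowest Dirichlet eigenvalue of $D$. Then $V=S_j/4\pi-M^2|f|^2/2$ satisfies the
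hypotheses after a constant is added. So on each plane $y=$ const the field has
the weight $e^{-S_j}$, which is that of Liouville theory.

\medskip

{\bf The propagator.} A spectrum involves all spatial separations, so the law on
one plane might seem insufficient. However, $E'^{-1}$ is also the response of
Eq.~(\ref{spde}) to a source. Let $\phi_s$ be the solution with source $sj$ and
the same noise. The quotient $u_s=(\phi_s-\phi_0)/s$ satisfies
\be
(-\nabla^2+W_s)\,u_s=j,\qquad
W_s=4\pi b\mu\,\frac{e^{2b\phi_s}-e^{2b\phi_0}}{\phi_s-\phi_0}>0 .
\ee
The maximum principle gives $|u_s|\leq(-\nabla^2)^{-1}|j|$, a bound independent of
$s$ and $\xi$. Hence $W_s\to2H^2e^{2\sigma}$ and $u_s\to E'^{-1}j$ as $s\to0$, and
the limit commutes with the average. But $\vev{\phi_s}$ can also be calculated with
the weight $e^{-S_{sj}}$. Its derivative at $s=0$ is $Fj/2\pi$, where $F$ is the
connected two-point function of $\phi$ in Liouville theory. Since $j$ is
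arbitrary, Eq.~(\ref{prop}) gives
\be\label{response}
\int d^2y'\;\vev{\psi(z,x,y)\,\psi(z',x',y')}=\frac1{2\pi}\,F(z,x;z',x') .
\ee
When $D$ is extended along the whole $x$ axis, a Fourier transform gives the
four-dimensional propagator at momentum ${\bm k}=(k,0,0)$:
\be\label{Gk}
G_k(z,z')=\frac1{2\pi}\int dx\;e^{-ikx}\,F(z,x;z',0).
\ee
The action is isotropic, and the lattice can be aligned with any given ${\bm k}$.

\medskip

{\bf Continuum limit.} Let $X$ be the Dirichlet free field of Eq.~(\ref{SL}), with
covariance $C\simeq-\ln r$ at short distance $r$. Completing the square gives
\be\label{gen}
\vev{e^{\int J\phi}}=e^{\phi_B\int J+\frac12\int JCJ}\;
\frac{{\cal Z}[\phi_B+CJ]}{{\cal Z}[\phi_B]},\qquad
{\cal Z}[v]=\Big\langle\exp\Big(-\mu\epsilon^2\sum_De^{2b(X+v)}\Big)\Big\rangle_X .
\ee
For $b<1$ and bare $\mu\propto\epsilon^{2b^2}$, the measure
$\mu\epsilon^2\sum e^{2bX}$ converges in law to Gaussian multiplicative chaos
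\cite{RV}. Thus Eq.~(\ref{gen}) converges to the generating functional of continuum
Liouville theory, and both sides of Eq.~(\ref{response}) converge as
distributions. A rescaling of $\mu$ is a shift of $\phi$, that is, a change of the
unit of length. It leaves $GH^2$ unchanged. The case $b>1$ is treated in Section
VII.

\section{Classical, Dual and Total de Sitter Radii}

The wave function at late times is obtained for $\phi_B\to\infty$. We need two
domains, the half plane and a strip:
\be\label{domains}
z>0,\quad A(z)=\frac1z\,;\qquad\qquad
0<z<\frac{\pi}{k_0},\quad A(z)=\frac{k_0}{\sin k_0z}\,.
\ee
In both, $e^\sigma=A/H$ solves $E=0$, and $A^2(dz^2+dx^2)$ is the complete metric
of curvature $-1$. The first is de Sitter space. The second is discussed in
Section VI.

The reduced theory is thus Liouville theory on the pseudosphere. We take its basic
vacuum, the one which reproduces the loop expansion about this solution. Let
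$\Delta_\alpha=\alpha(q-\alpha)$, and let $w=1/\cosh^2(d/2)$ for two points at
hyperbolic distance $d$. Choose the unit of length so that the renormalized
coupling obeys $\pi\mu\,\Gamma(b^2)=\Gamma(1-b^2)$. Eqs.~(2.1), (2.16) and (6.4) of
Ref.~\cite{ZZ} then read
\begin{align}
\vev{e^{2\alpha\phi}}&=\frac{q\,\Gamma(bq)\,\Gamma(q/b)}
{p\,\Gamma(bp)\,\Gamma(p/b)}\,\Big(\frac A2\Big)^{2\Delta_\alpha},
\qquad p=q-2\alpha>0, \label{one}\\[4pt]
\vev{e^{2\alpha\phi}\,e^{2\beta\phi}}&=\vev{e^{2\alpha\phi}}\,\vev{e^{2\beta\phi}}\;
{\cal F}(\Delta_\alpha,\Delta_\beta,c;w). \label{two}
\end{align}
Here ${\cal F}$ is the Virasoro vacuum block of central charge $c=1+6q^2$,
normalized to $1$ at $w=0$. By Section III these are correlators of the
four-dimensional metric.

\medskip

{\bf The total radius.} Eq.~(\ref{one}) gives $\vev\phi=q\ln A+{\rm const}$. The
quantity which scales as a scale factor is therefore $e^{\phi/q}$, rather than the
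classical $e^{b\phi}$. This is the anomalous scaling of Ref.~\cite{AM}, whose
critical value $Q^2=4$ is our $b=1$. The mean metric is
$\bar\Omega^2=-L^2A^2$, and it remains to express $L$ in Planck units.

On classical de Sitter space the Friedmann equation gives
$|\Omega|=L_H|\partial_z\sigma|=l_*|\partial_z\phi|$. The last expression is linear
in $\phi$ and needs no renormalization. We define $L$ by its average at late
times, $l_*|\vev{\partial_z\phi}|=l_*q/z$. This gives
\be\label{LQH}
L=q\,l_*=L_H+\frac{l_*^2}{L_H}\equiv L_{QH},\qquad
H_{QH}=\frac{H}{1+(H/h_*)^2}.
\ee
A second definition gives the same answer. In the semiclassical theory the
logarithm of the scale factor is $b\phi$, with short distance covariance
$-(l_*/L_H)^2\ln r$. In the exact theory it is $\phi/q$, with covariance
$-(l_*/L_{QH})^2\ln r$.

\medskip

{\bf The duality.} The right sides of Eqs.~(\ref{one})--(\ref{LQH}) continue
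analytically through $b=1$ and are unchanged by $b\to1/b$, that is, by
\be
H\to H_Q=\frac{h_*^2}{H},\qquad L_H\to L_Q=\frac{l_*^2}{L_H}.
\ee
Thus the symmetry holds for the fluctuations of the scale factor as well as for
its mean. The area entropies $\pi L^2/G$ of the three radii are $S_H=2/(3b^2)$,
$S_Q=2b^2/3$ and $S_{QH}=S_H+S_Q+4/3$. The total entropy of Ref.~\cite{Sanchez}
therefore enters the dynamics through the central charge:
\be
c=1+9\,S_{QH}.
\ee

\section{The Exact Propagator}

The vacuum block is a sum over orthonormal quasi-primary states $O$ of the vacuum
module:
\be
{\cal F}=1+\sum_OC_O(\Delta_\alpha)\,C_O(\Delta_\beta)\,B_{\nu_O}(w),\qquad
B_\nu(w)=w^\nu\,{}_2F_1(\nu,\nu;2\nu;w).
\ee
Only even weights $\nu_O$ contribute. The $C_O$ are polynomials which vanish at
$\Delta=0$, and they are real because the module is unitary for $c>1$. The states
of weights 2 and 4 have
\be
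C_2=\Delta\sqrt{\frac2c},\qquad
C_4=\Big(\Delta^2+\frac\Delta5\Big)\sqrt{\frac{10}{c\,(5c+22)}} .
\ee
By Eq.~(\ref{two}), $F=\frac14\partial_\alpha\partial_\beta{\cal F}$ at
$\alpha=\beta=0$. Therefore
\be\label{Fsum}
F=\sum_{\nu=2,4,\dots}f_\nu B_\nu(w),\qquad
f_\nu=\frac{q^2}{4}\sum_{\nu_O=\nu}C_O'(0)^2\geq0 ,
\ee
with $f_2=q^2/2c$ and $f_4=q^2/[10c(5c+22)]$.

Now $g_\nu=\Gamma(\nu)^2B_\nu/[4\pi\Gamma(2\nu)]$ is the Dirichlet Green function
of $-\partial_z^2-\partial_x^2+\nu(\nu-1)A^2$. Inserting Eq.~(\ref{Fsum}) in
Eq.~(\ref{Gk}), we obtain in both domains
\be\label{KL}
G_k=\sum_{\nu=2,4,\dots}\frac{Z_\nu}{-\partial_z^2+k^2+\nu(\nu-1)A^2},\qquad
Z_\nu=\frac{2\,\Gamma(2\nu)}{\Gamma(\nu)^2}\,f_\nu\geq0 .
\ee
The first two weights are
\be\label{Z}
Z_2=\frac{6q^2}{c}=1-\frac1c,\qquad Z_4=\frac{14\,(c-1)}{3c\,(5c+22)} .
\ee
At short distance $F/2\pi$ and every $g_\nu$ behave as $-(\ln r)/2\pi$, and
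$g_\nu\leq g_2$. Divide $F/2\pi=\sum Z_\nu g_\nu$ by $g_2$ and let $r\to0$. Fatou's
lemma, followed by dominated convergence, gives $\sum_\nu Z_\nu=1$.

\begin{itemize}
\item The term $\nu=2$ is the classical propagator multiplied by $Z_2$. The field
acquires no mass, and its mode functions are unchanged.
\item The remaining weight $1/c$ belongs to a discrete tower of composite states.
These fall off as $z^\nu$, $\nu\geq4$.
\item Every $Z_\nu$ depends on $H$ only through $c$, so the whole propagator is
self-dual.
\end{itemize}

{\bf A check in four dimensions.} We now calculate the weights at order $b^2$
without using the reduction or Ref.~\cite{ZZ}. Let $K=-\Box$ on four-dimensional
hyperbolic space of unit radius, and let ${\sf G}_n=[K+n(n-3)]^{-1}$. Put
$\sigma=-\ln Hz+\delta\sigma$ in Eq.~(\ref{square}). The identity
$z^4(-\nabla^2+2/z^2)^2=(K-2)(K+4)$ gives
\be
\vev{\delta\sigma\,\delta\sigma}=\frac{4\pi^2b^2}{3}\,({\sf G}_2-{\sf G}_4).
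\ee
The field $z\psi$ has the operator $K+4\,\delta\sigma+\dots$. Apart from tadpoles,
which do not affect the residues at this order, its self-energy is the pointwise
product $\Pi=16\vev{\delta\sigma\,\delta\sigma}{\sf G}_3$. The product formula for
these propagators \cite{FK} gives, with sums over $\nu=4,6,\dots$,
\be
{\sf G}_2{\sf G}_3=\sum_\nu a_\nu{\sf G}_{\nu+1},\qquad
{\sf G}_4{\sf G}_3=\sum_\nu\frac{(\nu-4)(\nu+3)}{(\nu-3)(\nu+2)}\,
a_\nu{\sf G}_{\nu+1},
\ee
where $a_\nu=(2\nu-1)M_\nu/[8\pi^2\nu(\nu-1)]$ and $M_\nu=(\nu+1)(\nu-2)$. Hence
\be
\Pi=\sum_\nu\frac{s_\nu}{K+M_\nu},\qquad
s_\nu=\frac{16\,b^2\,(2\nu-1)\,M_\nu}{\nu(\nu-1)(\nu-3)(\nu+2)} .
\ee
To this order, $(K-\Pi)^{-1}$ has at $K=-M_\nu$ the residue
\be
Z_\nu=\frac{s_\nu}{M_\nu^2}
=\frac{4b^2}{(\nu-3)(\nu-2)(\nu-1)\nu}-\frac{4b^2}{(\nu-1)\nu(\nu+1)(\nu+2)} ,
\ee
and at its lightest pole the residue $Z_2=1-\sum_\nu s_\nu/M_\nu^2$. The sum
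telescopes, and we find
\be
Z_2=1-\frac{b^2}{6},\qquad Z_4=\frac{7b^2}{45}.
\ee
Since $1/c=b^2/6+O(b^4)$, both values agree with Eq.~(\ref{Z}).

\section{Implications for Inflation}

We define the spectrum by the term of the late time wave function which is
quadratic in $\chi$:
\be\label{defP}
{\rm Re}\,\ln\Psi=-\frac12\int\frac{d^3k}{(2\pi)^3}\,\Gamma_2(k)\,
|\chi_{\bm k}|^2+\dots,\qquad {\cal P}(k)=\frac{k^3}{4\pi^2\,\Gamma_2(k)} .
\ee
The kernel $\Gamma_2$ contains all bulk loops. The late time data of the metric are
held at their unperturbed values and are not integrated over.

Let $u_k$ be the solution of $(-\partial_z^2+k^2+2A^2)u_k=0$ which vanishes at the
far end of the domain. Normalize it, and define ${\cal K}$, by
\be\label{uk}
u_k=\frac1z+O(z)+\frac{{\cal K}(k)}{3}\,z^2+\dots
\ee
The solution which vanishes at $z=0$ and has unit Wronskian with $u_k$ starts as
$z^2/3$. Define the boundary operator ${\cal O}$ by $\psi\simeq z^2{\cal O}/3$. In
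Eq.~(\ref{KL}) the terms $\nu\geq4$ vanish faster than $z^2$, so that
\be
\vev{\psi(z)\,{\cal O}}_k=Z_2\,u_k(z),\qquad
\vev{{\cal O}\,{\cal O}}_k=Z_2\,{\cal K}(k).
\ee
In the second relation we have dropped the contact terms which come from the odd
powers of $z$ in Eq.~(\ref{uk}). They contribute only a phase to $\Psi$ in real
time.

Boundary data are imposed by inserting $\exp\int J{\cal O}$. This produces
$\vev\psi\simeq Z_2J/z$ and
$\ln\Psi=\frac12\int Z_2{\cal K}\,J_{\bm k}J_{-{\bm k}}$. We convert $\psi$ to
$\chi$ with the mean metric, $\psi=\bar\Omega\chi$, where
$\bar\Omega^2\simeq-L_{QH}^2/z^2$. Then
$Z_2^2J_{\bm k}J_{-{\bm k}}=-L_{QH}^2|\chi_{\bm k}|^2$, so
$\Gamma_2=L_{QH}^2{\cal K}/Z_2$ and
\be\label{Pk}
{\cal P}(k)=\Big(1-\frac1c\Big)\Big(\frac{H_{QH}}{2\pi}\Big)^2
\frac{k^3}{{\cal K}(k)} .
\ee
The factor $H_{QH}^2$ comes from the definition of the mean radius in Section IV.
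The factor $1-1/c$ and the dependence on $k$ belong to the canonically normalized
field $\psi$ and do not depend on that definition.

\medskip

{\bf De Sitter inflation.} On the half plane $u_k=(k+1/z)e^{-kz}$, so
${\cal K}=k^3$. Since $b^2c/6=1+\frac{13}{6}b^2+b^4$, Eq.~(\ref{Pk}) becomes
Eq.~(\ref{main}). It can also be written as
\be
{\cal P}=\frac{(H/2\pi)^2}{(1+\frac23b^2)\,(1+\frac32b^2)} .
\ee
The substitution rule of Ref.~\cite{Sanchez} gives a perfect square in the
denominator. It has the right symmetry and, with crossing scale $h_*$, the right
behaviour at $b\to0$ and $b\to\infty$. No choice of crossing scale makes it exact.

\medskip

{\bf A phase before inflation.} On the strip, the continuation $z=-i\eta$ of the
mean metric gives the scale factor
\be
a=\frac{L_{QH}\,k_0}{\sinh k_0|\eta|}=L_{QH}\,k_0\,\sinh(H_{QH}t).
\ee
This universe expands linearly from $t=0$ and starts to inflate at
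$t\sim L_{QH}$. Its quantum state is prepared on the Euclidean strip, with no
source at $z=\pi/k_0$. Direct substitution shows that the required mode is
\be
u_k=\frac{k\cosh k\zeta+k_0\cot(k_0z)\,\sinh k\zeta}{\sinh(\pi k/k_0)},\qquad
\zeta=\frac{\pi}{k_0}-z .
\ee
Its expansion at $z=0$ gives ${\cal K}=k(k^2+k_0^2)\coth(\pi k/k_0)$. Therefore
\be\label{pre}
{\cal P}(k)=\frac{9\,m_P^2}{4\pi c}\;\frac{k^2}{k^2+k_0^2}\,
\tanh\frac{\pi k}{k_0} .
\ee
The power is suppressed as $\pi(k/k_0)^3$ on scales which precede inflation. The
background has no de Sitter symmetry to protect this shape. Nevertheless quantum
gravity changes only the amplitude, because the planar reduction maps the strip
conformally onto the half plane.

\section{Semiclassical, Planckian and Super-Planckian Regimes}

The results of Section III at finite $\epsilon$ hold for every $b$. We can
therefore ask what the path integral gives when the bare coupling is above $h_*$.
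The answer is an instance of the freezing transition of logarithmically correlated
fields \cite{CLD}.

Let $m_\epsilon=2\ln(1/\epsilon)-\frac34\ln\ln(1/\epsilon)$ and $b>1$. Biskup and
Louidor \cite{BL} proved that the measure with weights $e^{2b(X-m_\epsilon)}$
converges in law to a stable atomic measure of index $1/b$. In terms of Laplace
transforms, for bounded continuous $\rho\geq0$,
\be
\Big\langle\exp\Big(-\sum_D\rho\,e^{2b(X-m_\epsilon)}\Big)\Big\rangle\;\longrightarrow\;
\Big\langle\exp\Big(-C_b\int\rho^{1/b}\,dM_c\Big)\Big\rangle .
\ee
Here $C_b>0$ is a constant. The random measure $M_c$ does not depend on $b$: it is
the critical chaos measure, which defines Liouville theory at $b=1$ \cite{BL2}.

In Eq.~(\ref{gen}) choose $\mu\epsilon^2=\mu'e^{-2bm_\epsilon}$ and
$\rho=\mu'e^{2bv}$. Then
\be
{\cal Z}[v]\;\longrightarrow\;
\Big\langle\exp\Big(-C_b\,\mu'^{1/b}\int e^{2v}\,dM_c\Big)\Big\rangle .
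\ee
The exponent $2bv$ has become $2v$, and the remaining dependence on $b$ is removed
by a change of the unit of length. Thus all planar correlators converge to those of
$b=1$. By Eq.~(\ref{response}), so does the propagator. Using
Eqs.~(\ref{one}) and (\ref{two}) at their endpoint $b=1$, we have three regimes:

\begin{itemize}
\item {\it Classical and semiclassical}, $H<h_*$. The radius is $L_H+L_Q$ and the
spectrum is Eq.~(\ref{main}).
\item {\it Planckian}, $H\to h_*$. Here $c=25$ and $Z_2=24/25$. The radius takes
its least value $2l_*$, and the spectrum its greatest value $9m_P^2/(100\pi)$.
\item {\it Super-Planckian}, $H>h_*$. The analytically continued amplitudes equal
those at $h_*^2/H$. The lattice path integral does not follow this continuation,
and remains at the Planckian values.
\end{itemize}

\section{Numbers and Dark Energy Implications}

{\bf Inflation.} The leading relative correction in Eq.~(\ref{main}) is
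$-(13/9\pi)\,GH^2$. For $H=10^{-6}m_P$ it is $-4.6\times10^{-13}$, where the
substitution rule of Ref.~\cite{Sanchez} gives $-2\times10^{-12}$. A large number
$N$ of conformal scalars induces $\kappa\simeq N/(2880\pi^2)$ \cite{AM}, so this
value of $H$ corresponds to $N\simeq180/b^2\sim10^{15}$. Such numbers are usual
when inflation is driven by the anomaly \cite{Starobinsky}, and they limit the
realism of the model.

\medskip

{\bf Dark energy.} With $\Lambda=3H^2$, the duality reads
$\Lambda\,\Lambda_Q=(3h_*^2)^2$. In Planck units, $\Lambda\sim10^{-122}$ and
$\Lambda_Q\sim10^{122}$ then label the same amplitudes, in agreement with the
pairing proposed in Ref.~\cite{Sanchez}. We do not find that they are successive
eras. Moreover, by Section VII a bare value of order $10^{122}$ gives
$H_{QH}=h_*/2$. In this theory the duality does not explain the smallness of the
observed cosmological constant.

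\section{Conclusions}

\begin{itemize}
\item With one ghost pair, the four-dimensional quantum gravity of the conformal
factor has an exact Nicolai map on the de Sitter contour. Its scalar propagator is
a Liouville two-point function, Eq.~(\ref{Gk}).
\item In this theory the classical-quantum de Sitter duality is the symmetry
$b\to1/b$. The total radius is the background charge $b+1/b$ in units of
$l_*=\sqrt{2/3\pi}\;l_P$.
\item The massless spectrum is known to all orders in $GH^2$, on de Sitter space
and after a phase of linear expansion, Eqs.~(\ref{main}) and (\ref{pre}). It is
self-dual and bounded, and it differs from the substitution rule by the factor
$1-1/c$.
\item Neither analytic continuation nor the lattice limit gives a radius smaller
than $2l_*$.
\item Graviton loops, a slowly rolling inflaton and the integration over late time
metrics lie outside this solution. They would be needed to obtain $n_s$ and $r$
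for a realistic model.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Sanchez} N. G. Sanchez, {\it New Quantum Phase of the Universe before
Inflation and its Cosmological and Dark Energy Implications}, arXiv:1912.06655.
\bibitem{SanchezLater} N. G. Sanchez, arXiv:2004.09257; arXiv:2404.05077.
\bibitem{Loops} E. O. Kahya and R. P. Woodard, arXiv:0710.5282; L. Tan,
N. C. Tsamis and R. P. Woodard, arXiv:2107.13905.
\bibitem{Woodard} R. P. Woodard, {\it Resummations for Inflationary Quantum
Gravity}, arXiv:2501.05077.
\bibitem{AM} I. Antoniadis and E. Mottola, Phys. Rev. D {\bf 45}, 2013 (1992);
I. Antoniadis, P. O. Mazur and E. Mottola, hep-th/9205015.
\bibitem{Riegert} R. J. Riegert, Phys. Lett. B {\bf 134}, 56 (1984).
\bibitem{LevyOz} T. Levy and Y. Oz, JHEP {\bf 06}, 119 (2018), arXiv:1804.02283.
\bibitem{Nicolai} H. Nicolai, Phys. Lett. B {\bf 89}, 341 (1980).
\bibitem{PS} G. Parisi and N. Sourlas, Phys. Rev. Lett. {\bf 43}, 744 (1979).
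\bibitem{ADG} S. Albeverio, F. C. De Vecchi and M. Gubinelli, {\it Elliptic
stochastic quantization}, Ann. Probab. {\bf 48}, 1693 (2020), arXiv:1812.04422,
Theorem 4.
\bibitem{ZZ} A. Zamolodchikov and Al. Zamolodchikov, {\it Liouville field theory on
a pseudosphere}, hep-th/0101152.
\bibitem{ADG2} S. Albeverio, F. C. De Vecchi and M. Gubinelli, arXiv:1906.11187.
\bibitem{Trevisani} E. Trevisani, {\it The Parisi-Sourlas Uplift and Infinitely
Many Solvable 4d Models}, arXiv:2405.00771.
\bibitem{PBL} D. Podolskiy, A. O. Barvinsky and R. Lanza, arXiv:2004.09708.
\bibitem{KM} M. Kellett and T. R. Morris, {\it Parisi-Sourlas supergravity},
arXiv:2005.03400.
\bibitem{BT} M. Beccaria and A. A. Tseytlin, {\it On boundary correlators in
Liouville theory on AdS$_2$}, arXiv:1904.12753.
\bibitem{Maldacena} J. Maldacena, JHEP {\bf 05}, 013 (2003), astro-ph/0210603.
\bibitem{GHP} G. W. Gibbons, S. W. Hawking and M. J. Perry, Nucl. Phys. B
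{\bf 138}, 141 (1978).
\bibitem{RV} R. Rhodes and V. Vargas, Probab. Surveys {\bf 11}, 315 (2014),
Theorem 5.12.
\bibitem{FK} A. L. Fitzpatrick and J. Kaplan, JHEP {\bf 10}, 127 (2012),
arXiv:1111.6972.
\bibitem{CLD} D. Carpentier and P. Le Doussal, Phys. Rev. E {\bf 63}, 026110
(2001).
\bibitem{BL} M. Biskup and O. Louidor, Adv. Math. {\bf 330}, 589 (2018),
arXiv:1606.00510, Theorem 2.6.
\bibitem{BL2} M. Biskup and O. Louidor, Commun. Math. Phys. {\bf 375}, 175 (2020).
\bibitem{Starobinsky} A. A. Starobinsky, Phys. Lett. B {\bf 91}, 99 (1980).
\end{thebibliography}

\end{document}
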